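\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\L{\Lambda}
\def\K{\mathcal K}
\def\W{\mathcal W}
\def\Znr{\Z_p^{\mathrm{nr}}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\size}{size}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]

\numberwithin{equation}{section}

\title[Rational points on flag varieties]{A uniform form of Manin's upper bound for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the number of rational points of bounded height on a generalised flag variety, embedded in projective space in an arbitrary way. The bound has exactly the order predicted by Manin's conjecture. Its constant depends only on the ambient dimension, the degree of the variety and the degree of the ground field. In Picard rank one over $\Q$ we also save a power of the height of the variety.
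\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $X\subset\P^{n-1}_k$ be a \textit{flag variety}, that is, a variety of positive dimension which over $\bar k$ is the quotient of a semisimple group by a parabolic subgroup. Smooth quadrics, Grassmannians, and Segre and Veronese varieties are examples. Write $N(X,B)$ for the number of points of $X(k)$ whose usual height relative to $k$ is at most $B$.

Let $a$ be the least real number for which $a[\mathcal O(1)]+K_X$ lies in the effective cone of $\Pic(X)\otimes\R$, and let $b$ be the codimension of the smallest face containing this class. If $X(k)\ne\varnothing$, then by Franke, Manin and Tschinkel \cite{FMT} (see \cite{BM} for general polarisations)
$$N(X,B)\asymp_X B^a(\log B)^{b-1}\qquad(B\to\infty).$$
The proof uses Eisenstein series, and the constants depend on the equations of $X$.

Much less is known if the constant has to be independent of these equations. The dimension growth theorems \cite{HB,BHS,Sal,CCDN} (see the preprint \cite{HL} for degree three) give the exponent $\dim X$. For the Grassmannian of $r$-planes in $m$-space this is $r(m-r)$, whereas $a=m$. Over $\Q$, the right order is known for rational curves, by Walsh \cite{Walsh}. For quadric surfaces it was conjectured by Browning and Heath-Brown \cite{BH18} and proved by Comtat \cite{Comtat}. We prove it for all flag varieties.

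\begin{theorem}\label{main}
Let $X\subset\P^{n-1}_k$ be a flag variety of degree $d$. Then for all $B\ge2$
$$N(X,B)\ll B^a(\log B)^{b-1},$$
with a constant depending only on $n$, $d$ and $[k:\Q]$.
\end{theorem}

For a quadric surface $a=2$, and $b$ is $2$ or $1$ according as the discriminant is a square or not, so this contains \cite[Theorem 1.1]{Comtat}. For Grassmannians in arbitrary linear coordinates, and hence for flag varieties in general, we know of no earlier uniform bound even with the exponent $a+\epsilon$. The difficulty is that the coordinates need have no relation to the group acting on $X$, and that $X$ may have bad reduction at every prime up to any power of $B$.

We first treat Picard rank one, where more is true. Let $H(X)$ be the multiplicative height of the Chow form of $X$.

\begin{theorem}\label{rankone}
Let $X\subset\P^{n-1}_\Q$ be a flag variety of degree $d$ such that $\Pic(X)$ has rank one. There is $\delta>0$, depending only on $n$ and $d$, such that for $B\ge1$
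$$N(X,B)\ll_{n,d}\frac{B^a}{H(X)^\delta}+B^{a-\delta}.$$
Moreover, a hypersurface of degree $d'$ not containing $X$ contains $O_{n,d,d'}(B^{a-\delta'})$ of these points, where $\delta'>0$ depends only on $n$, $d$ and $d'$.
\end{theorem}

The first assertion is an analogue, with unspecified exponents, of the main theorem of \cite{BH18}. A version for arbitrary lattices, applied to the fibres of the fibrations of $X$, will lead to Theorem \ref{main}.

The proof covers the points by sublattices attached to $p$-adic points of $X$. For quadrics these are the lattices of Browning and Heath-Brown \cite{BH05}, which Comtat also uses. We do not pass to hyperplane sections, since these are no longer homogeneous. Instead we control all subspaces at once by a function of the kind introduced by Eskin, Margulis and Mozes \cite{EMM}, with concave weights as in \cite{BQ,KKLM}. The main point, Lemma \ref{local}, is that the critical exponent of this function is exactly Manin's. It rests on Kempf's theory of instability, which was brought into related questions of homogeneous dynamics by Yang \cite{Yang}; see also \cite{ST}. To avoid bad reduction we replace $X$ by another flag variety through the same points, a $p$-adic variant of a device of Heath-Brown \cite[Theorem 4]{HB}.

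\section{Preliminaries}

We shall work with a $\Q$-vector space $V$, a Euclidean norm on $V\otimes\R$, and a lattice $\L\subset V$ of full rank. Except when we deduce the two theorems, $n$ denotes $\dim V$. Constants depend only on $n$ and on auxiliary parameters such as $\epsilon$ and $\eta$. For a non-zero subspace $W\subset V$ put
$$\mu(W)=\frac{\log\det(W\cap\L)}{\dim W},\qquad \sigma(W)=\min_{0\ne W'\subset W}\mu(W').$$
We add a subscript when another lattice is meant. By Minkowski's theorem the shortest non-zero vector of $W\cap\L$ has length $\asymp e^{\sigma(W)}$. For a line $x\in\P(V)$ we write $h(x)=\mu(x)$.

The lattice has a \textit{reduced basis} $m_1,\dots,m_n$, for which $\|\sum x_im_i\|\asymp\max|x_i|\|m_i\|$. The \textit{size} of a lattice vector is the logarithm of its largest coordinate, in absolute value, in this basis. The size of a subspace is that of its primitive Pl\"ucker vector. Thus $\size(v)\le\log\|v\|-\sigma(V)+O(1)$, and
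\begin{equation}\label{size}
\size(W)\le(\mu(W)-\sigma(V))\dim W+O(1),
\end{equation}
with equality up to $O(1+\mu(V)-\sigma(V))$. The same basis shows that
\begin{equation}\label{tensor}
\sigma(V\otimes V)\ge2\sigma(V)-O(1),\qquad \sigma(\wedge^jV)\ge j\sigma(V)-O(1).
\end{equation}

Given an interval $[\kappa,\kappa']$ with $0<\kappa<\kappa'$, choose $\kappa_1,\dots,\kappa_n$ in it so that the $1/\kappa_j$ form a strictly decreasing arithmetic progression. Set
$$\Phi(\L,\tau)=\max_{W\ne0}\kappa_{\dim W}\,(\tau-\mu(W)).$$
If $\tau\ge\sigma(V)$, this lies between $\kappa(\tau-\sigma(V))$ and $\kappa'(\tau-\sigma(V))$.

\begin{lemma}\label{few}
There is a constant $\eta_0>0$ with the following property. Suppose $\Phi=\Phi(\L,\tau)>0$. Then there is a set $\W$ of at most $n$ subspaces, all with $\mu(W)<\tau$, such that whenever $\L'$ and $\tau'$ satisfy
$$|(\tau'-\mu_{\L'}(W))-(\tau-\mu(W))|\le\eta_0\Phi\quad\text{for all }W,$$
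the maximum $\Phi(\L',\tau')$ is positive and is attained on $\W$.
\end{lemma}

\begin{proof}
The sequence $\beta_0=0$, $\beta_j=j/\kappa_j$ is strictly concave. The function $u(W)=(\tau-\mu(W))\dim W$, with $u(0)=0$, satisfies the classical inequality
$$u(W)+u(W')\le u(W\cap W')+u(W+W').$$
Let $\W$ consist of the $W\neq0$ with $u(W)\ge(1-\eta_1)\beta_{\dim W}\Phi$. Two distinct members of the same dimension $j$ would give $2(1-\eta_1)\beta_j\le\beta_{j-i}+\beta_{j+i}$ for some $i\ge1$. This is false if $\eta_1>0$ is small. Take $\eta_0=\eta_1/(3\kappa')$.
\end{proof}

Now let $X\subset\P(V)$ be a flag variety with $X(\Q)\ne\varnothing$, embedded by a complete linear system, and put
$$N(\L,\tau)=\#\{x\in X(\Q):h(x)\le\tau\}.$$
Let $G$ be the identity component of the stabiliser of $X$ in $\SL(V)$. By the Borel--Weil theorem $V$ is absolutely irreducible, $G$ is semisimple, and $X=G/P$ is the orbit of a highest weight line, of weight $\lambda$ say. For given $n$ there are finitely many possibilities over $\bar\Q$.

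Let $\Delta$ be the set of simple roots over $\bar\Q$, with its Galois action. We pair weights by means of the Killing form, and write $\chi\le\chi'$ if $\chi'-\chi$ is a non-negative real combination of $\Delta$. Let $2\rho$ be the sum of the positive roots. A parabolic subgroup $Q$ has a \textit{type} $\Delta_Q\subset\Delta$, the set of simple roots of its Levi factor. The sum $2\rho_Q$ of the roots of its unipotent radical is the projection of $2\rho$ orthogonal to $\Delta_Q$, and is the weight of $-K_{G/Q}$. The set $I=\Delta\setminus\Delta_P$ meets every component of $\Delta$. We have
\begin{equation}\label{ab}
a=\max_{\alpha\in I}\frac{2\rho_P(\alpha^\vee)}{\lambda(\alpha^\vee)},
\end{equation}
and $b$ is the number of Galois orbits on which the maximum is attained. We call $X$ \textit{anticanonical} if $a\lambda=2\rho_P$. In that case $b$ is the Picard rank.

A \textit{fibre} of $X$ is a fibre $F$ of $X\to G/Q$ over a rational point $y$, where $Q\supset P$ is defined over $\Q$. These maps are the contractions of the faces of the nef cone, so the notion is intrinsic. We write $V_F$ or $V_y$ for the span of $F$. Unless it is a point, $F\subset\P(V_F)$ is again a flag variety embedded by a complete linear system. Its exponents are given by \eqref{ab} with $I\cap\Delta_Q$ in place of $I$, and its fibres are fibres of $X$. For distinct geometric points $y,y'$ of $G/Q$ we have
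\begin{equation}\label{disjoint}
V_y\cap V_{y'}=0.
\end{equation}
Indeed, by the Bruhat decomposition we may assume that a maximal torus fixes both points. The two spaces then correspond to faces of the weight polytope, and a common vertex would give a point of both fibres.

Let $V^{(2)}\subset V\otimes V$ be the span of the lines $x\otimes x$ for $x\in X$. It determines $X$, because $X$ is cut out by quadrics (Kostant's theorem). Put
$$\mu^*=\max\left(\mu(V),\tfrac12\mu(V^{(2)})\right).$$
In the basis $m_i\otimes m_j$, the size of $V^{(2)}$ is $O(1+\mu^*-\sigma(V))$.

For $J\subset\Delta$ let $w_J$ be the longest element of the Weyl group generated by $J$. The next statement goes back to Kostant; see \cite{CKM,Boysal}.

\begin{lemma}\label{polytope}
Every dominant real weight $\zeta\le2\rho$ is a convex combination of the weights $\rho+w_J\rho$.
\end{lemma}

\begin{proof}
Write $\zeta=2\rho-\sum c_\alpha\alpha$. The conditions $c_\alpha\ge0$ and $\zeta(\alpha^\vee)\ge0$ define a compact polytope. If $c_\alpha=0$ then $\zeta(\alpha^\vee)\ge2$. So at a vertex exactly one of the two conditions is an equality, for each $\alpha$. The vertex is therefore the projection of $2\rho$ orthogonal to some $J$, which is $\rho+w_J\rho$.
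\end{proof}

Fix a split form $G_0\subset\GL_n$ of $G$, with a split maximal torus and a Borel subgroup containing it. Let $1\le j\le n$. For a dominant rational weight $\xi$, let $R_\xi$ be the standard parabolic subgroup of type $\{\alpha:(\alpha,\xi)=0\}$. Let $E_\xi\subset\wedge^j\Q^n$ be the sum of the weight spaces whose weights satisfy $(\chi,\xi)\ge j(\xi,\xi)$. We use the following form of Kempf's theorem; see \cite{Kempf} and \cite[\S\S12--13]{Kirwan}.

\begin{lemma}\label{kempf}
There are finitely many pairs $(\xi,f)$, where $\xi\le\lambda$ is a dominant rational weight and $f$ is a form of positive degree on $E_\xi$ transforming under $R_\xi$ by the character $j(\deg f)\xi$, with the following property. For every non-zero $w\in\wedge^j\bar\Q^n$ there are such a pair and $g\in G_0(\bar\Q)$ with
$$g^{-1}w\in E_\xi,\qquad f(g^{-1}w)\ne0.$$
The weight $\xi$ and the subgroup $gR_\xi g^{-1}$ are canonically determined by $w$.
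\end{lemma}

The case $\xi=0$ is that of a semistable vector. Applied to $G$ and the Pl\"ucker vector of a subspace $W\subset V$, the lemma gives a Galois-invariant weight $\xi$ and a parabolic subgroup $R\subset G$ defined over $\Q$.

Finally we need a specialisation lemma. Its point is that nothing is assumed about the height of $z$. We write $\Znr$ for the ring of integers of the maximal unramified extension of $\Q_p$.

\begin{lemma}\label{special}
Fix morphisms $\mathcal A\to\mathcal M\to\P^r_\Z$ of schemes of finite type over $\Z$, and a closed subscheme $\Omega\subset\mathcal M\times\A^n$. Suppose that $z\in\mathcal M(\Q)$ lifts to $\mathcal A(\bar\Q)$, and let $c\in\P^r(\Q)$ be its image. Let $S\subset\Z^n$ satisfy $(z,v)\notin\Omega$ for all $v\in S$. Suppose that $c$ and the elements of $S$ have integer coordinates bounded by $e^T$, where $T\ge1$.

Then for all but $O(T)$ primes $p$ there is $z'\in\mathcal M(\Z_p)$ above $c$ which lifts to $\mathcal A(\Znr)$, and such that $(z',v)\notin\Omega$ modulo $p$ for at least half of the $v\in S$.
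\end{lemma}

\begin{proof}
By generic smoothness and Noetherian induction, the image of $\mathcal A_\Q$ is a finite union of locally closed subvarieties $Z\subset\mathcal M_\Q$ with two properties. First, some \'etale surjection onto $Z$ factors through $\mathcal A$. Second, $Z\to\P^r$ factors as a smooth map $Z\to C$ with geometrically irreducible fibres, followed by a quasi-finite map, with $C$ affine. We spread this out over some $\Z[1/M]$. The point $z$ lies in one $Z$, and its image $c'\in C(\Q)$ has logarithmic height $O(T)$ by quasi-finiteness.

If a rational point of logarithmic height $O(T)$ lies in a fixed constructible set over $\Z$, then so does its reduction modulo all but $O(T)$ primes, since the exceptions divide a non-zero integer bounded by $e^{O(T)}$. By Chevalley's theorem this applies to the condition $Z_{c'}\times\{v\}\not\subset\Omega$ on $(c',v)$. Averaging over $v$, we find that for all but $O(T)$ primes $c'$ is $p$-integral and the condition holds modulo $p$ for three quarters of $S$.

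By the Lang--Weil estimate $Z_{c'}(\F_p)$ is non-empty for large $p$, and for each such $v$ only a proportion $O(1/p)$ of its points lie in $\Omega$. So some point avoids $\Omega$ for half of $S$. Hensel's lemma lifts it to $z'\in Z_{c'}(\Z_p)$, and the \'etale surjection lifts $z'$ to $\mathcal A(\Znr)$.
\end{proof}

\section{Proof of Theorem \ref{rankone}}\label{s3}

The first four lemmas of this section make no assumption on the Picard rank. Let $Q\supset P$ be a proper parabolic subgroup over $\Q$, and let $t$ be the sum of the coroots of its unipotent radical. This is a dominant Galois-invariant cocharacter, and $\Delta_Q=\{\alpha:\alpha(t)=0\}$. Put $\ell=\lambda(t)$. We call $(Q,s)$ \textit{admissible} if
$$s\lambda\le2\rho\qquad\text{and}\qquad s\ell=2\rho(t).$$
If $X$ is anticanonical then $(Q,a)$ is admissible for every $Q$. Fix an admissible pair, and let $Q_0\subset G_0$ be the corresponding standard parabolic subgroup.

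All primes below are larger than a suitable constant. Write $\L_p=\L\otimes\Z_p$. A \textit{model} at $p$ is a pair of subgroup schemes $Q'\subset G'\subset\GL(\L_p)$ which is the image of $(Q_0,G_0)$ under an isomorphism $\psi_0:(\Znr)^n\to\L\otimes\Znr$. We do not require that $G'$ have generic fibre $G$. Put $\K=G'(\Z_p)$, and regard $t$ as a cocharacter of a maximal torus in a Borel subgroup of $G'$, both defined over $\Z_p$. The \textit{children} of $\L$ are the lattices which agree with $\L$ away from $p$ and whose completion at $p$ has the form
$$p^\ell g\,t(p)^{-1}\L_p,\qquad g\in\K.$$
Since $\K$ acts transitively on such Borel pairs, and on $(G'/Q')(\Q_p)$, there is a well-defined child attached to each $y\in(G'/Q')(\Q_p)$. Its completion contains $V_y\cap\L_p$, and has the same image in $\L/p\L$. By \eqref{disjoint}, every vector of $\L$ on the \textit{cone} $\bigcup_yV_y$ of the model thus lies in a child. By the Iwahori decomposition each point of $(G'/Q')(\F_p)$ gives $p^{s\ell-\dim G/Q}$ children, so there are $\asymp p^{s\ell}$ in all.

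For a child $\L'$ and a non-zero subspace $W$ put
$$\iota(W)=\frac{\mu_{\L'}(W)-\mu(W)}{\log p}.$$
This is a multiple of $1/\dim W$, and lies in a fixed interval $[0,c_0]$.

Let $w$ be the primitive Pl\"ucker vector of $W$, and let $(\xi,f)$ be attached to it by Lemma \ref{kempf} for the group $G$. A model is \textit{adapted} to $W$ if there is $\psi\in\psi_0G_0(\Znr)$ such that
\begin{equation}\label{adapted}
\psi^{-1}w\in E_\xi,\qquad f(\psi^{-1}w)\text{ is a unit},
\end{equation}
and $\psi R_\xi\psi^{-1}$ is defined over $\Z_p$.

We shall choose an $R_\xi$-stable subspace $U_\xi\subset\Q^n$. It determines a subspace $U(W)$ of $V\otimes\bar\Q$ through Lemma \ref{kempf}, and a summand $U'=\psi U_\xi$ in an adapted model. A child is \textit{free} for $W$ if its image in $\L/p\L$ is not contained in the reduction of $U'$.

\begin{lemma}\label{local}
In a model adapted to $W$, the number of children with $\iota(W)=\theta$ is $O(p^{s\theta})$. Furthermore:
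\begin{enumerate}
\item One can choose $U_\xi$ so that $U(W)$ is $0$ or $V_y$ with $y\in(G/Q)(\Q)$, and every free child has $\iota(W)>0$.
\item Suppose that $X$ is anticanonical, $Q=P$ and $W\ne V$. One can choose $U_\xi$ so that either $U(W)=0$, or $W\subset U(W)=V_F$ for a fibre $F\ne X$, and so that the number of free children with $\iota(W)=\theta$ is $O(p^{a\theta-c})$. Here $c>0$ is a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the Borel pair inside $\psi R_\xi\psi^{-1}$. After multiplying $\psi$ by an element of $R_\xi(\Znr)$, we may assume that it is the image of the standard pair. We use $\psi$ to identify the two groups. Write $|\cdot|$ for the $p$-adic sup norm and $j=\dim W$.

The Iwasawa decomposition gives $g\,t(p)^{-1}\in u\,\nu(p)^{-1}\K$, with $u$ in the unipotent radical of the Borel subgroup and $\nu$ a cocharacter determined by the child. We have
$$p^{j(\iota(W)-\ell)}=|t(p)g^{-1}w|=|\nu(p)u^{-1}w|\ge|f(\nu(p)u^{-1}w)|^{1/\deg f}=p^{-j\xi(\nu)}.$$
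Hence $\iota(W)\ge\ell-\xi(\nu)$.

By Macdonald's formula (\cite{Mac}, \cite[Theorem 4.2]{Cas}), the Satake transform of $\K t(p)^{-1}\K$ is $p^{\rho(t)}$ times a Laurent polynomial with coefficients bounded independently of $p$. In the present notation this says that $\nu$ lies in the convex hull $\Pi$ of the Weyl orbit of $t$, and that
\begin{equation}\label{macdonald}
\#\{\text{children with given }\nu\}\ll p^{\rho(t-\nu)}.
\end{equation}
Since $s\xi\le s\lambda\le2\rho$, Lemma \ref{polytope} gives a convex combination
$$s\xi=\sum_{J\in\mathcal J}c_J(\rho+w_J\rho),\qquad c_J>0.$$
Using $s\ell=2\rho(t)$, we obtain
\begin{equation}\label{key}
s\,\iota(W)\ge\rho(t-\nu)+\sum_{J\in\mathcal J}c_J\,\rho(t-w_J\nu).
\end{equation}
For $\nu'\in\Pi$ we have $\rho(t-\nu')\ge0$, with equality only if $\nu'=t$. So the first assertion follows from \eqref{macdonald} and \eqref{key}.

Call $\nu\in\Pi$ \textit{critical} if the sum in \eqref{key} vanishes, that is, if $\nu=w_Jt$ for all $J\in\mathcal J$. Only finitely many pairs $(\xi,\nu)$ occur, so the children with $\iota(W)=\theta$ and $\nu$ not critical number $O(p^{s\theta-c})$. If there is no critical $\nu$, both (1) and (2) hold with $U_\xi=0$.

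Suppose that $\nu_0$ is critical. It is the only zero of $\rho(t+\nu)-s\xi(\nu)$ in $\Pi$, so it is Galois-invariant. Let $J_0\subset\Delta$ be the support of $t-\nu_0$ in the basis of simple coroots. For each $J\in\mathcal J$, the set $J_0$ is the union of the components of $J$ not contained in $\Delta_Q$. Let $P_1$ be the standard parabolic subgroup of type $J_0\cup\Delta_Q$. It contains $R_\xi$, whose type is $\bigcap J$. Let $U_\xi$ be the span of the $P_1$-orbit of the highest weight line. The unique parabolic subgroup of $G$ of this type containing $R$ is defined over $\Q$. So $U(W)=V_F$ for a fibre $F$.

We claim that no child with $\nu=\nu_0$ is free. A generator $z$ of $\det U'$ is a highest weight vector, and its weight $\varpi$ is a character of $P_1$. Hence
$$|t(p)g^{-1}z|=|\nu_0(p)z|=p^{-\varpi(\nu_0)}=p^{-\varpi(t)}.$$
As $\varpi$ is orthogonal to $\Delta_Q$, every other weight of the module generated by $z$ takes a smaller value on $t$. So $g^{-1}z$ is proportional to $z$ modulo $p$, and $g$ preserves the reduction of $U'$. Since $U'$ contains the top eigenspace of $t$, the claim follows.

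If $\iota(W)=0$, then \eqref{key} shows that $\nu=t$ and that $t$ is critical. If $\nu_0=t$ then $P_1=Q_0$, and the above choice gives (1). Otherwise (1) holds with $U_\xi=0$.

We turn to (2). In the decomposition
$$2\rho-a\xi=(2\rho-2\rho_P)+a(\lambda-\xi)$$
the left side has support $\bigcup J$. Both terms on the right are $\ge0$, and the first has support $\Delta_P$. Therefore $\bigcup J=J_0\cup\Delta_P$. This set is the disjoint union of $J_0$ and a set $J_1\subset\Delta_P$ orthogonal to $J_0$. Write $\lambda-\xi=\beta_0+\beta_1$, with $\beta_i\ge0$ supported on $J_i$. Then
$$0\le(\xi,\beta_1)=-(\beta_1,\beta_1),$$
so $\beta_1=0$. Also $(\xi,\beta_0)=0$, because $J_0\subset\bigcap J$. Hence $(\xi,\xi)=(\lambda,\xi)$, the largest value of $(\cdot,\xi)$ on the weights of $V$. The definition of $E_\xi$ now forces $W$ into the top eigenspace of $\xi$. This space is spanned by the $R_\xi$-orbit of the highest weight line, so $W\subset U(W)$. This proves (2) if $P_1\ne G_0$.

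If $P_1=G_0$, then $J_1$ is a union of components of $\Delta$ not meeting $I$, so it is empty. Thus $J_0=\Delta$ and $\xi=0$. In this case we take $U_\xi=0$ instead. All of the $O(p^{a\ell})$ children have $\iota(W)\ge\ell$, so it is enough to show that equality holds for $O(p^{a\ell-1})$ of them.

Equality implies that $g^{-1}w$ has no component of negative $t$-weight modulo $p$. This is a closed condition of bounded degree on the special fibre of $G'/Q'$. Suppose that it holds identically. Then $t$ has no negative weight on the module generated by $w$ over $\bar\F_p$. Its determinant on this module is $1$, so it acts trivially. The conjugates of $t$ generate the group, so the reduction of $W$ is invariant. This is impossible, since $V$ stays irreducible modulo large primes. The condition therefore defines a proper subvariety, which saves the required factor $p$.
\end{proof}

\begin{lemma}\label{prime}
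Let $\W$ be a set of at most $n$ non-zero subspaces, with $U(W)$ chosen as in Lemma \ref{local}. Let $S\subset\L$ be a set of non-zero vectors on the cone $\bigcup_{y\in G/Q}V_y$, none lying in any $U(W)$. Suppose that the members of $\W$ and $S$ have size at most $T$, where $T\ge1$.

Then for all but $O(T)$ primes there is a model adapted to every $W\in\W$, such that at least half of $S$ lies in children which are free for every $W\in\W$. If $V^{(2)}$ also has size at most $T$, we may take $G'$ to have generic fibre $G$.
\end{lemma}

\begin{proof}
Use a reduced basis. The cone is closed and is defined by forms of a fixed degree. So there is a subset $S_0\subset S$ of bounded cardinality such that any linear image of the cone containing $S_0$ contains $S$.

We apply Lemma \ref{special}. The point $c$ records $\W$ and the lines spanned by the elements of $S_0$. The scheme $\mathcal M$ is a product of Grassmannians, and $z$ records in addition the spaces $U(W)$ and the Lie algebras of $G$, of $Q$ and of the groups $R$. The scheme $\mathcal A$ parametrises the matrices $\psi_0\in\GL_n$ and $\psi_W\in\psi_0G_0$ which carry the standard objects to the recorded ones, satisfy \eqref{adapted}, and put $S_0$ on the cone. Finally $\Omega$ is the condition that $v$ lies in one of the recorded spaces $U(W)$. Only finitely many triples $(\mathcal A,\mathcal M,\Omega)$ occur.

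The point $z'$ gives the required model. Its groups descend to $\Z_p$ because their generic fibres are connected and their Lie algebras are defined over $\Q_p$. A vector on its cone which avoids each $U'$ modulo $p$ lies in a free child. For the last assertion, include $V^{(2)}$ in $c$, and recall that it determines $X$ and hence $G$.
\end{proof}

We can now prove a bound which loses an $\epsilon$.

\begin{lemma}\label{eps}
If $(Q,s)$ is admissible and $\epsilon>0$, then
$$\#\{y\in(G/Q)(\Q):\sigma(V_y)\le\tau\}\ll e^{(s+\epsilon)(\tau-\sigma(V))}.$$
\end{lemma}

\begin{proof}
Let $S$ contain one shortest non-zero vector from each of the lattices $V_y\cap\L$ in question. These vectors are distinct by \eqref{disjoint}. After increasing $\tau$ by a constant, they have length at most $e^\tau$. Define $\Phi$ using the interval $[s+\epsilon/2,s+\epsilon]$, and let
$$A=\sup_L\ \#(S\cap L)\,e^{-\Phi(L,\tau)},$$
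where $L$ runs over the sublattices of finite index which meet $S$. For these $\Phi\ge0$, so $A$ is finite. It suffices to show that $A\ll1$.

Choose $L$ for which the above quantity is at least $A/2$, and put $\Phi=\Phi(L,\tau)$. If $\Phi$ is bounded then so is $\#(S\cap L)$. We may therefore assume that $\Phi$ is large and that $\#(S\cap L)\ge2n$.

Take the set $\W$ of Lemma \ref{few} for $L$, and choose the $U(W)$ as in Lemma \ref{local}(1). Together they contain at most $n$ elements of $S$. The members of $\W$ and of $S\cap L$ have size $O(\Phi)$ relative to $L$. So Lemma \ref{prime} provides a model at a prime $p\asymp\Phi^2$ in which a quarter of $S\cap L$ lies in free children $L'$ of $L$. As $\log p=o(\Phi)$, each $\Phi(L',\tau)$ is attained on $\W$. Lemma \ref{local} gives
$$\frac{\#(S\cap L)}4\le A\sum_{L'\text{ free}}e^{\Phi(L',\tau)}\ll Ae^\Phi\sum_{\theta\ge1/n}p^{s\theta}p^{-(s+\epsilon/2)\theta}\ll\frac{\#(S\cap L)}{p^{\epsilon/2n}},$$
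where $\theta$ runs over the finitely many possible values of $\iota$. For large $\Phi$ this is a contradiction.
\end{proof}

Part (2) of Lemma \ref{local} lets us run the same argument slightly below the critical exponent.

\begin{lemma}\label{saving}
Let $X$ be anticanonical and $0<\eta<1$. There is a constant $\delta>0$ with the following property. If $\sigma(V)=0$ and $\mu^*\ge\eta\tau\ge0$, then all but $O(e^{(a-\delta)\tau})$ of the points with $h(x)\le\tau$ lie on a fibre $F$ with
$$0<\dim F<\dim X,\qquad\sigma(V_F)\le\eta\tau+O(1).$$
\end{lemma}

\begin{proof}
Suppose first that $\mu(V)\ge\eta\tau$. In this case we shall only use $\sigma(V)\ge-O(1)$. Let $S$ contain one primitive vector for each point with $h(x)\le\tau$ which lies on no fibre $F\ne X$ with $\sigma(V_F)\le\eta\tau$. By Lemma \ref{eps}, the number of such fibres of dimension zero is $O(e^{(a+\epsilon)\eta\tau})$. So it is enough to bound $\#S$.

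Let $\gamma>0$ be a small constant with $2\gamma c_0\le c/2$. Define $\Phi$ using $[a-2\gamma,a-\gamma]$, and put $\Phi(L)=\max(0,\Phi(L,\eta\tau))$. Define $A$ and choose $L$ as in the previous proof.

Suppose that $\Phi(L)\ge C\log(2+\tau)$ with $C$ large. Every $W\in\W$ satisfies $\mu_\L(W)\le\mu_L(W)<\eta\tau$. Hence $W\ne V$, and the space $U(W)$ of Lemma \ref{local}(2) does not meet $S$. All the sizes relative to $L$ are $O(1+\tau)$. So Lemma \ref{prime} provides a model at a prime $p\asymp C(2+\tau)^2$, which is small enough for Lemma \ref{few} to apply. We get
$$\frac{\#(S\cap L)}2\ll Ae^{\Phi(L)}\sum_{\theta\le c_0}p^{a\theta-c}p^{-(a-2\gamma)\theta}\ll\frac{\#(S\cap L)}{p^{c/2}},$$
a contradiction.

Hence $\sigma_L(V)\ge\eta\tau-O(\log(2+\tau))$. Lemma \ref{eps}, applied to $L$, now gives $A\le2\#(S\cap L)\ll e^{a(1-\eta)\tau+\epsilon\tau}$. Therefore
$$\#S\le Ae^{\Phi(\L)}\ll e^{(a-\gamma\eta+\epsilon)\tau},$$
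which suffices if $\epsilon$ is small.

If instead $\mu(V^{(2)})\ge2\eta\tau$, apply this to $X\subset\P(V^{(2)})$, with $2\tau$ and $a/2$ in place of $\tau$ and $a$. The result follows from \eqref{tensor} for $V$ and for $V_F$.
\end{proof}

The next statement is the lattice form of Theorem \ref{rankone}.

\begin{proposition}\label{sharp}
If $X$ has Picard rank one, then for some constant $\delta>0$
$$N(\L,\tau)\ll e^{a(\tau-\mu(V))}+e^{(a-\delta)(\tau-\sigma(V))}.$$
\end{proposition}

\begin{proof}
Here $X$ is anticanonical, and its only fibres are points and $X$ itself. Take $Q=P$. For a lattice $L$ put
$$r(L)=\tau-\mu_L^*,\qquad m(L)=\mu^*_L-\mu_L(V),\qquad D(L)=\mu_L(V)-\sigma_L(V).$$
Lemma \ref{saving} with $\eta=1/2$ gives, after rescaling the norm, a constant $\delta_0\in(0,a/2)$ such that
\begin{equation}\label{leaf}
N(L,\tau)\ll e^{(a-\delta_0)(r+m+D)}\qquad\text{if }r\le m+D.
\end{equation}
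Define $\Phi$ using $[a-\delta_0,a-\delta_0/2]$, and put $\Phi(L)=\Phi(L,\mu_L(V))\asymp D(L)$.

We build a tree of lattices with root $\L$, using only models with generic fibre $G$. Since $G$ acts with determinant $1$ on $V$ and on $V^{(2)}$, passing to a child then lowers $r$ by $\ell\log p$ and does not change $m$.

Let $\mathcal P$ be the set of the $i^2$-th primes, for $i\ge1$. Then $\sum_{p\in\mathcal P}1/p$ converges, and $\mathcal P$ has $\gg(x/\log x)^{1/2}$ elements in $[x,2x]$ for large $x$. At a vertex $L$, let $\W$ be given by Lemma \ref{few}, or be empty if $\Phi(L)=0$. Its members are proper subspaces. They and $V^{(2)}$ have size $O(1+m+\Phi(L))$. So if $C$ is a large constant, Lemma \ref{prime} gives an adapted model with generic fibre $G$ at a prime
$$p=p(L)\in\mathcal P,\qquad p\asymp(C+m+\Phi(L))^3.$$
We declare $L$ a leaf if $r(L)\le\ell\log p$.

To define the successors of the other vertices, let $p$ be a prime at which $G$ has a model relative to $\L$. For $i\ge0$, sort the points $x=gP\in X(\Q_p)$, with $g\in\K$, into \textit{balls of level $i$} according to the lattice $p^{i\ell}g\,t(p)^{-i}\L_p$. Each level refines the one before. For $i\ge1$ there are
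$$\#X(\F_p)\,p^{ia\ell-\dim X}=p^{ia\ell}(1+O(1/p))$$
balls, of equal mass for the $\K$-invariant probability measure. Each vertex will correspond to one ball for each such prime, all of level $0$ at the root. The successors of $L$ are obtained by splitting its ball at $p(L)$ into balls of the next level. They are children of $L$.

The tree is finite, and the primitive vector of each point of $X(\Q)$ lies in some leaf. Let $\omega(L)$ be the product of the masses of the balls of $L$. It is the sum of the values of $\omega$ at the successors of $L$. By the choice of $\mathcal P$,
\begin{equation}\label{mass}
\omega(L)\asymp e^{a(r(L)-r_0)},\qquad r_0=r(\L).
\end{equation}

At a leaf we have $r\le O(\log(2+m+D))$. So either $r\le m+D$, or $r+m+D$ is bounded. In both cases the estimate in \eqref{leaf} holds. If the root is a leaf we are done. Otherwise $r>0$ at every vertex, and \eqref{leaf} and \eqref{mass} give, for any $0<\gamma\le\delta_0$,
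\begin{equation}\label{leaves}
N(\L,\tau)\ll e^{ar_0+(a-\delta_0)m}\sum_{L\text{ leaf}}\Psi(L),\qquad\Psi(L)=\omega(L)e^{\Phi(L)-\gamma r(L)}.
\end{equation}

Let $L$ be a vertex which is not a leaf. Suppose first that $\Phi(L)\ge C_1\log p$, where $C_1$ is large enough for Lemma \ref{few} to apply to the children. Let $W\in\W$ and $\kappa=\kappa_{\dim W}$, and use Lemma \ref{local}(2). The children which are not free come from a hyperplane section of $X$ modulo $p$, so there are $O(p^{a\ell-1})$ of them. The number of children with $\iota(W)=\theta$ is therefore
$$\ll\min(p^{a\theta-c},p^{a\ell})+\min(p^{a\theta},p^{a\ell-1})\ll p^{\kappa\theta+(a-\kappa)\ell-c_1}$$
for a constant $c_1>0$, on taking geometric means with weights $\kappa/a$ and $1-\kappa/a$. For such a child the term of $W$ in $\Phi$ increases by $\kappa(\ell-\theta)\log p$. Hence
$$\sum_{L'}e^{\Phi(L')}\ll p^{a\ell-c_1}e^{\Phi(L)}.$$
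Choose $\gamma$ with $\gamma\ell\le c_1/2$. If $C$ is large, it follows that $\sum_{L'}\Psi(L')\le\Psi(L)$, the sum being over the successors.

If instead $\Phi(L)<C_1\log p$, then $p$ and all the $e^{\Phi(L')}$ are at most $(2+m)^{O(1)}$. In that case
$$\sum_{L'}\Psi(L')\le(2+m)^{O(1)}\omega(L)e^{-\gamma r(L)}.$$
Along any branch the values of $r$ are positive and at least $\ell\log2$ apart. So the sum of $\omega(L)e^{-\gamma r(L)}$ over the whole tree is $O(1)$. We conclude that
$$\sum_{L\text{ leaf}}\Psi(L)\le e^{\Phi(\L)-\gamma r_0}+(2+m)^{O(1)}.$$
Inserting this in \eqref{leaves}, we obtain
$$N(\L,\tau)\ll e^{(a-\delta)(r_0+m+D(\L))}+e^{a(r_0+m)}$$
with $\delta=\min(\gamma,\delta_0/2)$, as required.
\end{proof}

Now let $X\subset\P^{n-1}_\Q$ be as in Theorem \ref{rankone}. By Mumford's regularity bound \cite[Theorem 3.12]{BaMu} there is $q$, depending only on $n$ and $d$, such that $X$ is cut out by forms of degree $q$, and such that the forms of degree $q$ restrict onto $H^0(X,\mathcal O(q))$. Take
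\begin{equation}\label{veronese}
V=\operatorname{span}\{x^{\otimes q}:x\in X\}\subset(\Q^n)^{\otimes q},\qquad\L=V\cap(\Z^n)^{\otimes q}.
\end{equation}
Then $\sigma(V)\ge0$, the exponent $a$ is divided by $q$, and $N(X,B)\le N(\L,q\log B+O(1))$. The Chow form is determined algebraically by $V$, so $\log H(X)\ll1+\mu(V)$. Proposition \ref{sharp} gives the first assertion.

For the second, take $q\ge d'$. The points on the hypersurface then span a proper subspace $W\subset V$. Apply the proposition to the lattice $(W\cap\L)+M\L$ and let $M\to\infty$. The first term tends to zero, and Theorem \ref{rankone} follows.

\section{Proof of Theorem \ref{main}}

We return to $X\subset\P(V)$. The logarithms arise from summing Proposition \ref{sharp} over the fibres of Picard rank one. The next lemma shows that everything else is smaller by a power.

\begin{lemma}\label{fibres}
If $X$ is anticanonical, then for some constant $\delta>0$
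$$N(\L,\tau)\ll\sum_Fe^{a(\tau-\mu(V_F))}+e^{(a-\delta)(\tau-\sigma(V))},$$
where $F$ runs over the fibres of Picard rank one with $\mu(V_F)\le\tau$.
\end{lemma}

\begin{proof}
We may assume that $\sigma(V)=0$ and $\tau\ge0$. We use induction on $b$, the case $b=1$ being Proposition \ref{sharp}. Let $b\ge2$. We claim that there are constants $\eta'<1$ and $\delta_1>0$ such that all but $O(e^{(a-\delta_1)\tau})$ of the points lie on a fibre $F'$ with
\begin{equation}\label{low}
0<\dim F'<\dim X,\qquad\sigma(V_{F'})\le\eta'\tau+O(1).
\end{equation}
By Lemma \ref{saving} we may assume that $\mu^*\le\eta\tau$, where $\eta$ is a small constant.

Let $Q_1,\dots,Q_b$ be obtained from $P$ by adding one Galois orbit of $I$ to its type. Let $\mu_i(x)$ be the value of $\mu$ on the span of the fibre of $X\to G/Q_i$ through $x$. The weights of this span have mean $2\rho_{Q_i}/a$, the projection of $\lambda$ orthogonal to $\Delta_{Q_i}$.

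A weight orthogonal to $\Delta_P$ is determined by its coefficients on the roots in $I$. Those of $\rho_P$ are positive. Those of $\rho_P-\rho_{Q_i}$ are positive on the $i$-th orbit and zero on the others. By Galois invariance there are rational numbers $c_i>0$ with $\rho_P=\sum c_i(\rho_P-\rho_{Q_i})$. This implies
\begin{equation}\label{machine}
h(x)=\sum_{i=1}^bc_i\,(h(x)-\mu_i(x))+O(1+\mu^*).
\end{equation}

To justify the error term, use a reduced basis. By \eqref{size} we may replace $h$ and the $\mu_i$ by normalised Weil heights. The variety $X$ with its $b$ fibrations is a rational point of a fixed parameter variety. This point is determined up to finite ambiguity by $V^{(2)}$, so it has logarithmic height $O(1+\mu^*)$. After clearing denominators, the difference of the two sides of \eqref{machine} is a height for a line bundle which is trivial on each member of the family. This bundle is trivial over each stratum of a finite affine stratification of the base. On a compactification it is thus represented by a divisor lying over the boundary of the stratum. That divisor is bounded above and below by multiples of the pull-back of the hyperplane at infinity, which gives \eqref{machine}.

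Put $c'=\min(1,1/\sum c_i)$. By \eqref{machine}, some $i$ satisfies
$$\mu_i(x)\le(1-c')\tau+O(1+\eta\tau).$$
For small $\eta$ this proves the claim.

Each fibre $F'$ in \eqref{low} is anticanonical, with the same $a$ and smaller Picard rank. Apply the induction hypothesis to it, with a saving $\delta_2$ say. A fibre of Picard rank one lies in $O(1)$ fibres $F'$, so the main terms add up to a bounded multiple of the required sum. By Lemma \ref{eps} the remaining terms contribute
$$\sum_{F'}e^{(a-\delta_2)(\tau-\sigma(V_{F'}))}\ll e^{(a-\delta_2)\tau+(\delta_2+\epsilon)\eta'\tau}.$$
As $\eta'<1$, this is acceptable for small $\epsilon$.
\end{proof}

We now show by induction on $\dim X$ that for $\tau\ge\sigma(V)$
\begin{equation}\label{final}
N(\L,\tau)\ll e^{a(\tau-\sigma(V))}(1+\tau-\sigma(V))^{b-1}.
\end{equation}
We may rescale so that $\sigma(V)=0$.

Suppose first that $X$ is anticanonical. For $b=1$ we use Proposition \ref{sharp}, so let $b\ge2$. The fibres of Picard rank one are those of the maps $X\to G/Q_i$. Let $j$ be the dimension of their spans. The map $y\mapsto\det V_y$ embeds $G/Q_i$ as the highest weight orbit in an irreducible submodule of $\wedge^jV$, of highest weight $2j\rho_{Q_i}/a$. This embedding is anticanonical, with exponents $a/j$ and $b-1$, and $y$ has height $j\mu(V_y)$. By \eqref{tensor} and the induction hypothesis,
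$$\#\{y\in(G/Q_i)(\Q):\mu(V_y)\le r\}\ll e^{ar}(1+r)^{b-2}\qquad(r\ge0).$$
Summing over unit intervals of $r\le\tau$ in Lemma \ref{fibres} gives \eqref{final}.

Suppose next that $X$ is not anticanonical. Let $s$ be the largest number with $s\lambda\le2\rho$. We claim that $s<a$. Otherwise the dominant weight $a\lambda-2\rho_P$ is $\le2\rho-2\rho_P$, so its coefficients on $I$ are non-positive. But a dominant weight which is non-zero on a component of $\Delta$ has all its coefficients there positive, and $I$ meets every component. Hence $a\lambda=2\rho_P$, contrary to our assumption.

Let $\Delta_Q$ be the support of $2\rho-s\lambda$. It is a proper Galois-stable subset of $\Delta$. For $\alpha\notin\Delta_Q$ we have $(2\rho-s\lambda)(\alpha^\vee)\le0$, so $\lambda(\alpha^\vee)>0$. Thus $\Delta_Q$ is the type of a parabolic subgroup $Q\supset P$, and $(Q,s)$ is admissible.

By \eqref{ab}, a positive-dimensional fibre $F$ of $X\to G/Q$ has $a(F)\le a$, and $b(F)\le b$ in the case of equality. The induction hypothesis gives
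$$N(\L,\tau)\ll e^{a\tau}(1+\tau)^{b-1}\sum_{y\in(G/Q)(\Q)}e^{-a\sigma(V_y)},$$
and this is trivially true if the fibres are points. Since $s<a$, the sum is $O(1)$ by Lemma \ref{eps}. This proves \eqref{final}. Applying it to \eqref{veronese} proves Theorem \ref{main} for $k=\Q$.

Finally let $k$ be arbitrary. The Weil restriction of $X$ to $\Q$ is a flag variety. Its Segre embedding lies in the projective space of the Galois-invariant part of $\bigotimes_\phi\bar\Q^n$, where $\phi$ runs over the embeddings of $k$. Its degree is bounded in terms of $n$, $d$ and $[k:\Q]$, and by \eqref{ab} it has the same $a$ and $b$ as $X$.

Consider the lattice of invariant tensors whose coordinates are algebraic integers, with the standard Hermitian norm. Its non-zero vectors have length at least $1$, since every conjugate of a coordinate is again a coordinate. If the coordinates of $x\in X(k)$ generate the ideal $\mathfrak a$, then $(\mathrm N\mathfrak a)^{-1}\bigotimes_\phi\phi(x)$ lies in this lattice, and its length is at most a constant times the height of $x$. In a reduced basis, the points counted by $N(X,B)$ therefore become rational points of height $O(B)$, with a constant depending only on $n$ and $[k:\Q]$. Theorem \ref{main} now follows from the case $k=\Q$.

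\begin{thebibliography}{99}

\bibitem{BM} V.~V. Batyrev and Yu.~I. Manin, Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques, \textit{Math. Ann.} 286 (1990).

\bibitem{BaMu} D. Bayer and D. Mumford, What can be computed in algebraic geometry?, in \textit{Computational algebraic geometry and commutative algebra}, Cambridge Univ. Press, 1993.

\bibitem{BQ} Y. Benoist and J.-F. Quint, Random walks on finite volume homogeneous spaces, \textit{Invent. Math.} 187 (2012).

\bibitem{Boysal} A. Boysal, On Kostant's conjecture for components of $V(\rho)\otimes V(\rho)$, arXiv:2309.06890.

\bibitem{BH05} T.~D. Browning and D.~R. Heath-Brown, Counting rational points on hypersurfaces, \textit{J. Reine Angew. Math.} 584 (2005).

\bibitem{BH18} T.~D. Browning and D.~R. Heath-Brown, Counting rational points on quadric surfaces, \textit{Discrete Anal.} 2018, Paper 15.

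\bibitem{BHS} T.~D. Browning, D.~R. Heath-Brown and P. Salberger, Counting rational points on algebraic varieties, \textit{Duke Math. J.} 132 (2006).

\bibitem{Cas} W. Casselman, The unramified principal series of $p$-adic groups I. The spherical function, \textit{Compositio Math.} 40 (1980).

\bibitem{CCDN} W. Castryck, R. Cluckers, P. Dittmann and K.~H. Nguyen, The dimension growth conjecture, polynomial in the degree and without logarithmic factors, \textit{Algebra Number Theory} 14 (2020).

\bibitem{CKM} R. Chiriv\`i, S. Kumar and A. Maffei, Components of $V(\rho)\otimes V(\rho)$, \textit{Transform. Groups} 22 (2017).

\bibitem{Comtat} F. Comtat, A uniform estimate for the density of rational points on quadrics, \textit{J. Th\'eor. Nombres Bordeaux} 31 (2019).

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, \textit{Ann. of Math.} 147 (1998).

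\bibitem{FMT} J. Franke, Yu.~I. Manin and Yu. Tschinkel, Rational points of bounded height on Fano varieties, \textit{Invent. Math.} 95 (1989).

\bibitem{HB} D.~R. Heath-Brown, The density of rational points on curves and surfaces, \textit{Ann. of Math.} 155 (2002).

\bibitem{HL} J. Huang and C. Liu, The dimension growth conjecture in degree three, arXiv:2612.12301.

\bibitem{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G.~A. Margulis, Singular systems of linear forms and non-escape of mass in the space of lattices, \textit{J. Anal. Math.} 133 (2017).

\bibitem{Kempf} G.~R. Kempf, Instability in invariant theory, \textit{Ann. of Math.} 108 (1978).

\bibitem{Kirwan} F.~C. Kirwan, \textit{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem{Mac} I.~G. Macdonald, \textit{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.

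\bibitem{Sal} P. Salberger, Counting rational points on projective varieties, \textit{Proc. Lond. Math. Soc.} 126 (2023).

\bibitem{ST} O.~N. Solan and N. Tamam, Geometric interpretation of quantitative instability, arXiv:2209.01475.

\bibitem{Walsh} M.~N. Walsh, Bounded rational points on curves, \textit{Int. Math. Res. Not.} 2015.

\bibitem{Yang} P. Yang, Equidistribution of expanding translates of curves and Diophantine approximation on matrices, \textit{Invent. Math.} 220 (2020).

\end{thebibliography}

\end{document}
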